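\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\title[Dimensions of homomorphism spaces]{Exact dimensions and growth of homomorphism spaces between Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{ex}{Example}

\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\RInd}{RInd}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}
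\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\begin{abstract}
For all parameters $e\geq 2$ and $p\geq 0$, we give a family of pairs of Weyl modules whose homomorphism spaces have dimensions equal to Littlewood--Richardson coefficients. Every positive integer occurs as such a dimension. We also show that the largest dimension for partitions with at most $N$ parts is at least $2^{N^2/32-o(N^2)}$, and that it is always finite.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $F$ is a field of characteristic $p\geq 0$ and $q\in F^\times$. We assume that $1+q+\dots+q^{e-1}=0$ for some $e\geq2$, and take the least such $e$. A partition $\la$ of $n$ labels a Weyl module $\Delta(\la)$ for the $q$-Schur algebra $\mathcal S_n$ and a Specht module $S^\la$ for the Hecke algebra $\mathcal H_n$. Put
\[d(\mu,\la)=\dim\Hom_{\mathcal S_n}(\Delta(\mu),\Delta(\la)).\]
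By~\cite{DJ}, the dimension of $\Hom_{\mathcal H_n}(S^\mu,S^\la)$ is at least $d(\mu,\la)$, and equals it when $q\neq-1$. So our lower bounds always hold for Specht modules, and all our results do if $q\neq -1$.

Dodge~\cite{Dodge} found the first pairs with $d(\mu,\la)>1$. For $q=1$ he obtained each value $k$ with $k(k+1)/2+1<p$. Lyle~\cite{Lyle} gave pairs with $d(\mu,\la)\geq2$ for all $e$ and $p$, and glued them together to show that $d$ is unbounded. She remarked that for small $e$ no example of dimension $3$ was known. Gluing copies of a fixed pair gives dimensions $2^{O(N)}$ for partitions with $N$ parts, and $2^{O(\sqrt n)}$ for partitions of $n$. Further families with $d\geq2$ appear in~\cite{MS1}. In the other direction, $d\leq1$ when $q=1$ and the partitions have at most three parts. This is due to Cox and Parker~\cite{CP} for $p>2$ and to Maliakas and Stergiopoulou~\cite{MS2} for $p=2$.

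We determine $d(\mu,\la)$ exactly for a large family. Fix $a,b\geq1$ and put
\[m=a+2b-1,\qquad N=a+m.\]
The \emph{beads} of $\xi\in\mathbb Z^N$ are the integers $\xi_i+N-i$. Let $\cP$ be the set of partitions with at most $a$ parts, each at most $b$. For $\beta\in\cP$, let $\ka(\beta)$ be the partition whose beads are
\[\{ek+1\mid 0\leq k<m\}\cup\{e(\beta_i+a-i)\mid 1\leq i\leq a\},\]
and put $\ka=\ka(\varnothing)$.

Call a partition $\tau$ with at most $b$ parts \emph{isolated} if it is the only weight in its block of the classical Schur algebra $S_F(b,|\tau|)$. If $p=0$, every $\tau$ is isolated. If $p>0$ and $\delta=(b-1,\dots,1,0)$, then $(p^r-1)\delta$ is isolated for every $r\geq1$. Indeed, by~\cite[II.10.5]{Jantzen} any weight in its block is $(p^r-1)\delta+p^r\nu$ with $\nu$ dominant, and $\nu_b\geq0$ and $|\nu|=0$ force $\nu=0$.

We write $\beta'$ for the conjugate of $\beta$, and $c^\sigma_{\tau\gamma}$ and $K_{\gamma\alpha}$ for the Littlewood--Richardson coefficients and Kostka numbers.

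\begin{theorem}\label{Main}
Let $\beta\in\cP$, and let $\sigma,\tau$ be partitions with at most $b$ parts such that $|\sigma|=|\tau|+|\beta|$. Then
\[d\bigl(\ka(\beta)+e\tau,\ \ka+e\sigma\bigr)\geq c^{\sigma}_{\tau\beta'},\]
and equality holds if $\tau$ is isolated.
\end{theorem}

\begin{theorem}\label{Every}
For any $e$ and $p$, every Kostka number is equal to $d(\mu,\la)$ for some $\mu$ and $\la$. In particular, for each $k\geq1$ there are partitions with at most $2k+5$ parts such that $d(\mu,\la)=k$.
\end{theorem}

\begin{proof}
Let $\beta\in\cP$ and let $\alpha$ be a composition of $|\beta|$ with $b$ parts. Choose an isolated $\tau$ with $\tau_i-\tau_{i+1}\geq\alpha_{i+1}$ for all $i<b$, and put $\sigma=\tau+\alpha$. No two boxes of $\sigma/\tau$ lie in the same column, so $c^\sigma_{\tau\beta'}=K_{\beta'\alpha}$. Now apply Theorem~\ref{Main}. To obtain the value $k$, take $a=2$, $b=k+1$, $\beta=(k,1)$ and $\alpha=(1^{k+1})$.
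\end{proof}

\begin{ex}
Let $e=2$ and $p\in\{0,2\}$. Taking $k=3$ and $\tau=(3,2,1)$ gives
\[d\bigl((13,10,7,4,3,3,3,2,1,1,1),\ (15,12,9,6,3,2,1)\bigr)=3.\]
\end{ex}

For any $N\geq 1$, let $h(N)$ be the supremum of $d(\mu,\la)$ over all pairs of partitions with at most $N$ parts. Theorem~\ref{Main} improves both of the growth rates given by gluing.

\begin{theorem}\label{Growth}
Fix $e$ and $p$.
\begin{enumerate}
\item For $b\geq2$ we have $h(4b-3)\geq 2^{b(b-1)/2}b^{-b}$. Hence $\log_2h(N)\geq N^2/32-O(N\log N)$.
\item For every sufficiently large $n$ there are partitions $\mu,\la$ of $n$ with $d(\mu,\la)\geq2^{n/(100e)}$.
\end{enumerate}
\end{theorem}

Our last result shows that the number of parts has to grow in any construction of arbitrarily large homomorphism spaces.

\begin{theorem}\label{Finite}
For all $e$, $p$ and $N$, the number $h(N)$ is finite. If $p=0$ then $h(N)\leq e^{N(N-1)/2}$, so that $\log h(N)$ has order exactly $N^2$.
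\end{theorem}

The substantial case of Theorem~\ref{Finite} is $p>0$, where the decomposition numbers are unbounded in fixed rank. Our bound in that case is not explicit. The proof also bounds the groups $\Ext^n$ between Weyl modules for $\mathrm{GL}_N(F)$ in each degree $n$; for $\mathrm{GL}_2$, bounds on these groups were given in~\cite{BLM}. We do not decide whether Lyle's own pairs have dimension exactly $2$.

The partitions in Theorem~\ref{Main} are modelled on Rouquier blocks, where Littlewood--Richardson coefficients occur as decomposition numbers~\cite{CT,LMi}. The idea of extracting homomorphisms from a filtration in such a block is Dodge's, and the conjectural description of these blocks in~\cite{KM} suggests a formula like ours. Leaving all but two runners of the abacus empty is suggested by~\cite{JM}. Our proof uses none of these results, and it places no restriction on the weight of the block in terms of $p$ or $N$.

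\section{Proof of Theorems~\ref{Main} and~\ref{Growth}}
We filter $\nabla(\ka+e\sigma)$ by embedding it in a tensor product involving symmetric powers, and show that only one layer contributes homomorphisms. We may assume that $F$ is algebraically closed.

\subsection{Background}
Let $G=G(N)$ be the quantum general linear group of Dipper and Donkin with parameter $q$. It has Borel subgroup $B$, natural module $E$, and modules $\nabla(\nu)=\Ind_B^G\nu$, $\Delta(\nu)$ and $L(\nu)$ for dominant $\nu\in\mathbb Z^N$. If $\la$ and $\mu$ have at most $N$ parts, then
\[d(\mu,\la)=\dim\Hom_G(\nabla(\la),\nabla(\mu)).\]
A dot marks objects attached to the classical group $\dot G=\mathrm{GL}_N(F)$. We write $A^{[1]}$ for the pull-back of a $\dot G$-module $A$ along the Frobenius morphism $G\to\dot G$, which multiplies weights by $e$.

Let $\res(\xi)$ be the multiset of residues modulo $e$ of the beads of $\xi$, and put $\xi^*=(-\xi_N,\dots,-\xi_1)$. A partition $\nu$ with at most $N$ parts is \emph{restricted} if $\nu_i-\nu_{i+1}<e$ for all $i$. We use the following standard facts. See~\cite{Donkin96} and~\cite[Chapters 3 and 4]{Donkin}, and also~\cite{Andersen,Cox} for linkage.

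\begin{enumerate}
\item[(G1)] The complex $\RInd_B^G\xi$ is $\nabla(\xi)$ if $\xi$ is dominant, and is zero if $\xi_{i+1}=\xi_i+1$ for some $i$. Every composition factor $L(\nu)$ of its cohomology has $\res(\nu)=\res(\xi)$. The function $\res$ is constant on blocks.
\item[(G2)] The tensor product is commutative up to natural isomorphism, the tensor identity holds for $\RInd$, and $\Delta(\nu)^*\cong\nabla(\nu^*)$. The space $\Ext^i_G(\Delta(\nu),\nabla(\pi))$ is $F$ if $i=0$ and $\nu=\pi$, and zero otherwise. Modules with a $\nabla$-filtration are closed under tensor products. In a $\nabla$-filtration, a section of minimal highest weight may be placed at the bottom.
\item[(G3)] If $\nu$ is restricted and $\pi$ is dominant, then $L(\nu+e\pi)\cong L(\nu)\otimes\dot L(\pi)^{[1]}$. If instead $\nu_i-\nu_{i+1}=e-1$ for all $i<N$, then $\Delta(\nu)=\nabla(\nu)$, $\nabla(\nu+e\pi)\cong\nabla(\nu)\otimes\dot\nabla(\pi)^{[1]}$, and
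\[\Ext^i_G(\nabla(\nu)\otimes A_1^{[1]},\nabla(\nu)\otimes A_2^{[1]})\cong\Ext^i_{\dot G}(A_1,A_2).\]
\item[(G4)] Write a weight as $\xi=(\xi_I,\xi_{II})$, where $\xi_I$ consists of the first $b$ entries. Suppose that every weight $\xi$ of a polynomial module $X$ has $|\xi_I|\leq D$, and let $X_D$ be the sum of the weight spaces with $|\xi_I|=D$. If $\nu$ is a partition with $|\nu_I|=D$, then $\Delta(\nu)_D\cong\Delta(\nu_I)\boxtimes\Delta(\nu_{II})$ and
\[\Ext^i_G(X,\nabla(\nu))\cong\Ext^i_{G(b)\times G(N-b)}\bigl(X_D,\nabla(\nu_I)\boxtimes\nabla(\nu_{II})\bigr).\]
\end{enumerate}
Extensions between polynomial modules of the same degree may also be computed over the corresponding Schur algebra.

Let $\Sy E$ be the symmetric algebra of $E$, with generators $x_1,\dots,x_N$. The elements $x_i^e$ are central and span a copy of $\dot E^{[1]}$. Let $J$ be the ideal they generate and put $\bar\Sy E=\Sy E/J$. The weights of $\bar\Sy^rE$ are the $\alpha\in\{0,\dots,e-1\}^N$ with $|\alpha|=r$, each with multiplicity one. Comparing monomial bases shows that multiplication induces an isomorphism $\bar\Sy E\otimes(\Sy^k\dot E)^{[1]}\cong J^k/J^{k+1}$. So $\Sy^{er}E$ has a filtration whose sections, from the bottom, are
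\begin{equation}\label{SymFilt}
\bar\Sy^{et}E\otimes(\Sy^{r-t}\dot E)^{[1]},\qquad t=0,1,\dots,r.
\end{equation}
This filtration is well known; compare~\cite{Doty,DG}.

\subsection{Two families of functors}
Put $u_k=ek$ and $v_k=ek+1$, so that $u_0<v_0<u_1<v_1<\cdots$. Let $\gamma\in\cP$. Since $\gamma_1+a-1\leq m-b$, the $b$ largest beads of $\ka(\gamma)$ are $v_{m-b},\dots,v_{m-1}$. Hence $\ka(\gamma)_I=\ka_I$, and consecutive entries of $\ka_I$ differ by $e-1$. Also $|\ka(\gamma)|=|\ka|+e|\gamma|$.

\begin{lemma}\label{Restricted}
If $\gamma\in\cP$, every composition factor of $\Delta(\ka(\gamma))$ has restricted highest weight. Moreover $\Delta(\ka)=\nabla(\ka)$.
\end{lemma}

\begin{proof}
Let $L(\nu)$ be a composition factor. The beads of $\nu$ lie between $0$ and $v_{m-1}$, and by (G1) exactly $m$ of them are congruent to $1$ modulo $e$. So they include $v_0,\dots,v_{m-1}$. Consecutive beads therefore differ by at most $e$, and the smallest is at most $1$. Thus $\nu$ is restricted. Finally, $\ka$ is the only partition of its size with its residues, so $\Delta(\ka)$ is simple.
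\end{proof}

Let $\pr$ be the projection onto the sum of the blocks on which $\res$ equals $\res(\ka)$. By (G3), $\pr$ commutes with tensoring by Frobenius twists. Define exact functors
\[\Theta_r=\pr(\Sy^{er}E\otimes-),\qquad\Psi_r=\pr(\bar\Sy^{er}E\otimes-).\]

\begin{lemma}\label{Strips}
Let $r\geq0$.
\begin{enumerate}
\item Suppose $\pi$ has fewer than $b$ parts. Then $\Theta_r\nabla(\ka+e\pi)$ has a filtration with one section $\nabla(\ka+e\tilde\pi)$ for each $\tilde\pi$ such that $\tilde\pi/\pi$ is a horizontal strip of size $r$.
\item Suppose $\gamma\in\cP$ and $\gamma_1<b$. Then $\Psi_r\Delta(\ka(\gamma))$ has a filtration with one section $\Delta(\ka(\tilde\gamma))$ for each $\tilde\gamma\in\cP$ such that $\tilde\gamma/\gamma$ is a vertical strip of size $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (G2) and Pieri's rule, the module has a $\nabla$-filtration. Its sections are obtained by increasing the beads of $\ka+e\pi$ by $er$ in total, preserving $\res$, so that no bead reaches the original position of the next one. The beads are $u_0,\dots,u_{a-1}$ and $v_{\pi_i+m-i}$ for $1\leq i\leq m$. They include $v_0,\dots,v_{a-1}$, so the beads $u_k$ cannot move. The other beads must then remain congruent to $1$. The permitted moves are exactly those which add a horizontal strip of size $r$ to $\pi$.

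(2) Put $\nu=\ka(\gamma)$. By (G2), the dual of $\bar\Sy^{er}E\otimes\Delta(\nu)$ is $\RInd_B^G$ of a $B$-module with one composition factor $(\nu+\alpha)^*$ for each weight $\alpha$ of $\bar\Sy^{er}E$. By (G1), only those $\alpha$ with $\res(\nu+\alpha)=\res(\ka)$ contribute after projection.

For such an $\alpha$, each bead either stays fixed or moves to the next term of the sequence $u_0<v_0<u_1<\cdots$, because $0\leq\alpha_i<e$. So the order of the beads is weakly preserved. If two beads collide, then $\RInd_B^G(\nu+\alpha)^*=0$. Otherwise it is $\nabla((\nu+\alpha)^*)$. Hence $\Psi_r\Delta(\nu)$ is filtered by the modules $\Delta(\nu+\alpha)$ for which there is no collision.

In that case the new beads congruent to $1$ are $m$ distinct elements of $\{v_0,\dots,v_{m-1}\}$, so all these positions are occupied. Therefore a bead moves from $v_k$ to $u_{k+1}$ if and only if a bead moves from $u_k$ to $v_k$. The net effect is to replace $r$ of the beads $u_k$ by $u_{k+1}$, keeping the beads distinct. This adds a vertical strip of size $r$ to $\gamma$, and each such strip arises from exactly one $\alpha$.
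\end{proof}

For $s\in\mathbb Z_{\geq0}^b$ put
\[Y_s=\Theta_{s_b}\cdots\Theta_{s_1}\nabla(\ka),\qquad M_s=\Psi_{s_b}\cdots\Psi_{s_1}\Delta(\ka),\qquad \dot\Sy^s=\Sy^{s_1}\dot E\otimes\dots\otimes\Sy^{s_b}\dot E.\]
By Lemma~\ref{Strips}, $Y_s$ is filtered by the modules $\nabla(\ka+e\pi)$, where $\pi$ has at most $b$ parts, with multiplicities $K_{\pi s}$. Similarly, $M_s$ is filtered by the modules $\Delta(\ka(\gamma))$, where $\gamma\in\cP$, with multiplicities $K_{\gamma's}$.

Apply \eqref{SymFilt} to each of the $b$ symmetric powers in $Y_s$, and take the total filtration. This gives a filtration of $Y_s$ whose sections, from the bottom, are
\begin{equation}\label{Layers}
\bigoplus_{|t|=k}M_t\otimes(\dot\Sy^{s-t})^{[1]},\qquad k=0,1,\dots,|s|,
\end{equation}
where $t$ runs over the compositions with $0\leq t_i\leq s_i$.

Write a partition as $\nu=\nu^0+e\nu^1$ with $\nu^0$ restricted, and define the \emph{level} of $L(\nu)$ to be $(|\nu^0|-|\ka|)/e$. By Lemma~\ref{Restricted} and (G3), every composition factor of the $k$th section in \eqref{Layers} has level $k$.

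\subsection{Counting homomorphisms}
Fix $\beta\in\cP$ and an isolated partition $\tau$. Put $w=|\beta|$ and $\mu=\ka(\beta)+e\tau$. Then $L(\mu)$ has level $w$.

\begin{lemma}\label{OneLayer}
Let $\gamma\in\cP$ and $u\in\mathbb Z_{\geq0}^b$ satisfy $|\gamma|\geq w$ and $|\gamma|+|u|=w+|\tau|$. Then
\[\dim\Ext^i_G\bigl(\Delta(\ka(\gamma))\otimes(\dot\Sy^u)^{[1]},\nabla(\mu)\bigr)=
\begin{cases}K_{\tau u},&i=0\text{ and }\gamma=\beta,\\0,&\text{otherwise.}\end{cases}\]
\end{lemma}

\begin{proof}
Let $X$ be the first argument, and apply (G4) with $D=|\mu_I|=|\ka_I|+e|\tau|$. Every weight $\xi$ of $X$ has $|\xi_I|\leq|\ka_I|+e|u|\leq D$. If $|\gamma|>w$ then $X_D=0$. If $|\gamma|=w$ then
\[X_D\cong\bigl(\nabla(\ka_I)\otimes A^{[1]}\bigr)\boxtimes\Delta(\ka(\gamma)_{II}),\]
where $A$ is the analogue of $\dot\Sy^u$ for $\mathrm{GL}_b$. By the K\"unneth formula, (G2) and (G3), the required space is zero for $\gamma\neq\beta$, and is $\Ext^i_{\mathrm{GL}_b}(A,\dot\nabla(\tau))$ for $\gamma=\beta$.

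As $\tau$ is isolated, $\dot\nabla(\tau)$ is a simple injective $S_F(b,|\tau|)$-module, and it is not a composition factor of any other $\dot\nabla(\pi)$. So the space vanishes for $i>0$. For $i=0$ its dimension is the multiplicity $K_{\tau u}$ of $\dot\nabla(\tau)$ in $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
First suppose that $\tau$ is isolated. Call a polynomial module $X$ \emph{layered} if it has a submodule $X^-$ whose composition factors have level less than $w$, such that those of $X^+=X/X^-$ have level at least $w$. The submodule $X^-$ is then unique. Subquotients of layered modules are layered, and $X\mapsto X^+$ preserves short exact sequences of layered modules. Since $\nabla(\mu)$ has socle $L(\mu)$, which is not a composition factor of $X^-$,
\begin{equation}\label{Plus}
\Hom_G(X,\nabla(\mu))=\Hom_G(X^+,\nabla(\mu)).
\end{equation}

Let $\sigma$ and $\pi$ range over the partitions of $|\tau|+w$ with at most $b$ parts. By \eqref{Layers}, $Y_\sigma$ is layered, and $Y_\sigma^+$ is filtered by modules of the form treated in Lemma~\ref{OneLayer}. Hence $\Ext^i_G(Y_\sigma^+,\nabla(\mu))=0$ for $i>0$, and
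\begin{equation}\label{Count}
\dim\Hom_G(Y_\sigma^+,\nabla(\mu))=\sum_{|t|=w}K_{\beta't}K_{\tau,\sigma-t}=\sum_\pi K_{\pi\sigma}\,c^\pi_{\tau\beta'}.
\end{equation}
The last equality compares the coefficients of $z^\sigma$ in the identity $s_{\beta'}s_\tau=\sum_\pi c^\pi_{\tau\beta'}s_\pi$ of Schur polynomials in $z_1,\dots,z_b$.

By (G2) there is an exact sequence $0\to\nabla(\ka+e\sigma)\to Y_\sigma\to Q\to0$, where $Q$ is filtered by modules $\nabla(\ka+e\pi)$ with $\pi\rhd\sigma$. So
\[0\to\nabla(\ka+e\sigma)^+\to Y_\sigma^+\to Q^+\to0\]
is exact. The long exact sequence and downward induction on the dominance order show that $\Ext^i_G(\nabla(\ka+e\sigma)^+,\nabla(\mu))=0$ for all $\sigma$ and all $i>0$.

It follows that $\dim\Hom_G(-,\nabla(\mu))$ is additive along the filtration of $Y_\sigma^+$ by the modules $\nabla(\ka+e\pi)^+$. By \eqref{Plus} and \eqref{Count},
\[\sum_\pi K_{\pi\sigma}\,d(\mu,\ka+e\pi)=\sum_\pi K_{\pi\sigma}\,c^\pi_{\tau\beta'}\qquad\text{for all }\sigma.\]
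The Kostka matrix is unitriangular, so $d(\mu,\ka+e\sigma)=c^\sigma_{\tau\beta'}$.

Now let $\tau$ be arbitrary, and let $\zeta\in\mathbb C$ be a primitive $e$th root of unity. Since $q$ is a root of the $e$th cyclotomic polynomial, there is a homomorphism $\mathbb Z[\zeta]\to F$ sending $\zeta$ to $q$. The $q$-Schur algebra and its Weyl modules have free $\mathbb Z[\zeta]$-forms compatible with base change. So the homomorphism space is the solution space of a linear system with coefficients in $\mathbb Z[\zeta]$, and its dimension over $F$ is at least its dimension over $\mathbb C$. Over $\mathbb C$ every $\tau$ is isolated, and the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Growth}]
(1) Take $a=b-1$ and $\beta=\beta'=\delta$, so that $N=4b-3$. The Schur polynomial $s_\delta(z_1,\dots,z_b)=\prod_{i<j}(z_i+z_j)$ has at most $b^b$ monomials, and its coefficients sum to $2^{b(b-1)/2}$. So some $K_{\delta\alpha}$ is at least $2^{b(b-1)/2}b^{-b}$. The proof of Theorem~\ref{Every} realizes this number with at most $N$ parts. The asymptotic statement follows because $h$ is nondecreasing.

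(2) We use a standard counting argument for large Littlewood--Richardson coefficients; see~\cite{PPY}. Let $r$ be the largest even integer not exceeding $n/(47e)$, and take $a=b=\lceil3\sqrt r\,\rceil$. The proportion of permutations of $r$ letters with a monotone subsequence of length $b$ is at most
\[2\binom rb\Big/b!\leq2\bigl(\exp(2)/9\bigr)^b,\]
which tends to $0$. Let $f^\sigma$ be the number of standard tableaux of shape $\sigma$. There are $2^{O(\sqrt r)}$ partitions of $r$. So, by the Robinson--Schensted correspondence, some partition $\sigma\in\cP$ of $r$ has $f^\sigma\geq\sqrt{r!}\,2^{-O(\sqrt r)}$.

Now $f^\sigma=\sum c^\sigma_{\tau\gamma}f^\tau f^\gamma$, summed over partitions $\tau,\gamma$ of $r/2$ contained in $\sigma$, and $f^\tau f^\gamma\leq(r/2)!$. Hence some $c^\sigma_{\tau\gamma}$ is at least $2^{r/2-O(\sqrt r)}$. Apply Theorem~\ref{Main} with $\beta=\gamma'$.

Since $|\ka|\leq5eb^2$, the resulting partitions have size at most $46er+O(\sqrt r)$, and their first parts are $O(\sqrt r)$. For large $n$ we may therefore add the same new first row to both to obtain partitions of $n$. By row removal~\cite{LM}, this does not change $d$. Finally, $r/2-O(\sqrt r)\geq n/(100e)$ for large $n$.
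\end{proof}

\section{Proof of Theorem~\ref{Finite}}
In this section $N$ is arbitrary. We first reduce the theorem to the following statement about the classical group, in which $\Ext$ is taken in the derived category.

\begin{proposition}\label{Classical}
Suppose $p>0$. For each $n\in\mathbb Z$, the dimension of $\Ext^n_{\dot B}(\RInd_{\dot B}^{\dot G}\xi,\chi)$ is bounded independently of the weights $\xi$ and $\chi$.
\end{proposition}

\subsection{Reduction to the classical group}
Let $G_1$ and $B_1$ be the Frobenius kernels of $G$ and $B$. We use the following standard facts; see~\cite[Chapter 3]{Donkin} and~\cite{Cox}, or~\cite[II.9]{Jantzen} for $q=1$. Induction from $B$ to $G_1B$ is exact, and $\Ind_B^{G_1B}\la$ has dimension $e^{N(N-1)/2}$. The simple $G_1B$-modules are the $L(\nu)\otimes\xi^{[1]}$, with $\nu$ restricted and $\xi\in\mathbb Z^N$, and
\[\RInd_{G_1B}^G\bigl(L(\nu)\otimes\xi^{[1]}\bigr)\cong L(\nu)\otimes V_\xi^{[1]},\qquad\text{where }V_\xi=\RInd_{\dot B}^{\dot G}\xi.\]
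So in the derived category $\nabla(\la)$ is an iterated extension of at most $e^{N(N-1)/2}$ objects $L(\nu)\otimes V_\xi^{[1]}$.

Suppose $p=0$. By Weyl's character formula and (G3), the Euler characteristic of each of these objects is zero or, up to sign, a simple character. Hence $d(\mu,\la)\leq[\nabla(\la):L(\mu)]\leq e^{N(N-1)/2}$.

Suppose $p>0$. As $d(\mu,\la)=\dim\Hom_B(\nabla(\la),\mu)$, it suffices to bound the dimension of $\Ext^0_B(L(\nu)\otimes V_\xi^{[1]},\mu)$. Consider the Lyndon--Hochschild--Serre spectral sequence
\[\Ext^i_{\dot B}\bigl(V_\xi,\Ext^l_{B_1}(L(\nu),\mu)\bigr)\Longrightarrow\Ext^{i+l}_B\bigl(L(\nu)\otimes V_\xi^{[1]},\mu\bigr).\]
The cohomology of $V_\xi$ lies in degrees $0,\dots,\binom N2$, so only the terms with $0\leq l\leq\binom N2$ contribute to total degree $0$. For these $l$, the dimension of $\Ext^l_{B_1}(L(\nu),\mu)$ is bounded. This is because $B_1$ is finite, there are finitely many restricted $\nu$, and the restriction of $\mu$ to $B_1$ depends only on $\mu$ modulo $e$. Filtering this $\dot B$-module by characters and applying Proposition~\ref{Classical} gives the required bound.

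It remains to prove Proposition~\ref{Classical}. From now on $p>0$ and $G=\mathrm{GL}_N(F)$, and we omit the dots.

\subsection{Cells in the flag variety}
Write $B=TU$, let $U^-$ be the opposite unipotent group, and let $W$ be the Weyl group with its Bruhat order. Fix a homomorphism $\hgt:\mathbb Z^N\to\mathbb Z$, called height, which is positive on the roots of $U$.

Let $U_j$ be the $j$th Frobenius kernel of $U$. For a $T$-graded $U_j$-module $M$, the homology $H_i(U_j,M)$ is computed by the bar complex, with terms $\Dist(U_j)^{\otimes i}\otimes M$. The algebra $\Dist(U)$ lives in nonnegative heights and is finite-dimensional in each height. It agrees with $\Dist(U_j)$ in heights below $p^j$.

Let $X=G/B$. For $w\in W$, the cells $C_w=UwB/B$ and $C^w=U^-wB/B$ are closed in the affine chart $A_w=wU^-B/B$. Put $U^w=U\cap wU^-w^{-1}$. Multiplication is an isomorphism $U^w\times C^w\to A_w$, so
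\[F[A_w]=F[U^w]\otimes F[C^w]=F[x]\otimes F[y].\]
Here $x$ and $y$ are families of coordinates which are weight vectors vanishing at $wB$. Those in $x$ have negative height and those in $y$ have positive height. In $A_w$, the cell $C_w$ is given by $y=0$ and $C^w$ by $x=0$.

Let $X_j$ be the scheme $(X,\cO_X^{p^j})$. The $p^j$th power map carries a $T$-equivariant sheaf $\cK$ on $X$ to a sheaf $\cK^{(j)}$ on $X_j$, multiplying weights by $p^j$. We use the same notation for $T$-modules. If $\cG$ is a complex of vector bundles on $X_j$, let $\cG(v)$ be its fibre at the point $vB$.

The next lemma comes from Kempf's Cousin complex~\cite{Kempf}. We use it for both families of cells, as in the equivariant holomorphic Morse inequalities~\cite{Wu}.

\begin{lemma}\label{Cells}
Let $\cG$ be a complex of $T$-equivariant vector bundles on $X_j$ which is zero in large positive degrees.
\begin{enumerate}
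\item The complex $R\Gamma(X,\cG)$ has a finite $T$-equivariant filtration with sections $R\Gamma_{C_v}(\cG)$ for $v\in W$, and another with sections $R\Gamma_{C^v}(\cG)$.
\item Let $C$ be $C_v$ or $C^v$, of codimension $c$, and put $P_C=H^c_C(A_v,\cO_X)$. Then the local cohomology $H^n_C(\cG)$ is a subquotient of the $T$-module $H^{n-c}(\cG(v))\otimes P_C^{(j)}$.
\item The module $P_C$ is finite-dimensional in each height. It lives in heights $\leq0$ if $C=C_v$, and in heights $\geq0$ if $C=C^v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), order the cells so that each initial union is closed, and filter by supports.

For (2), we may compute on $A_v$. The polynomial ring $F[A_v]^{p^j}$ is positively graded by $\hgt\circ v^{-1}$. So $\cG|_{A_v}$ is homotopy equivalent to a minimal complex of graded free modules, with terms $H^n(\cG(v))\otimes F[A_v]^{p^j}$. The local cohomology of a free module is concentrated in degree $c$, which gives (2).

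Finally, $P_{C_v}$ has a basis of monomials with nonnegative exponents in all the $x$ and negative exponents in all the $y$. For $P_{C^v}$ the roles are reversed. This gives (3).
\end{proof}

Let $\cL(\xi)$ be the line bundle with $R\Gamma(X,\cL(\xi))=\RInd_B^G\xi$. Its fibre at $wB$ has weight $w\xi$. The group $U_j$ acts on the sections of $\cL(\xi)$ over every open set, and this action is linear over $\cO_X^{p^j}$. So the bar complex $\cB=\cB_j(\xi)$ of $\cL(\xi)$ is a complex of $T$-equivariant vector bundles on $X_j$, which we place in degrees $\leq0$. We have
\[H^{-i}(\cB(w))=H_i(U_j,Z^w_j),\qquad\text{where }Z^w_j=\Gamma(A_w,\cL(\xi))/(x^{p^j},y^{p^j}).\]

Call $\xi$ \emph{$j$-small} if all its entries have absolute value at most $p^j$. Replacing $\xi$ by $\xi+p^j\eta$ only tensors the $U_jT$-module $\Gamma(A_w,\cL(\xi))$ with the character $p^jw\eta$. The bar complex shows that there are constants $R_i$ such that, whenever $\xi$ is $j$-small,
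\begin{equation}\label{Range}
|\hgt\chi|\leq R_ip^j\quad\text{for every weight $\chi$ of $Z_j^w$ or of $H_l(U_j,Z^w_j)$ with $l\leq i$.}
\end{equation}
Below, \emph{bounded} means bounded independently of $j$, $\xi$ and the weight under consideration.

\begin{proposition}\label{Fibres}
For each $w\in W$ and $i\geq0$, the dimensions of the weight spaces of $H_i(U_j,Z^w_j)$ are bounded.
\end{proposition}

\subsection{Proof of Proposition~\ref{Fibres}}
We use downward induction on $w$. Fix $w$, and assume the proposition for all $v>w$ and all $i$. Put
\[M=\Gamma(A_w,\cL(\xi)),\qquad M_j=M/(x^{p^j})M.\]
The weight of least height in $M_j$ is $\theta_j=w\xi+(p^j-1)\sum_x\wt(x)$. Define
\[s_i(j,\phi)=\dim H_i(U_j,M_j)_{\theta_j+\phi}.\]
This is zero if $\hgt\phi<0$, and it depends on $\xi$ only modulo $p^j$. We first bound it when the height of $\phi$ is a large multiple of $p^j$.

\begin{lemma}\label{High}
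For each $i$ there is a constant $K_0\geq1$ such that, for each $K$, the numbers $s_i(j,\phi)$ with $K_0p^j\leq\hgt\phi\leq Kp^j$ are bounded.
\end{lemma}

\begin{proof}
We may assume that $\xi$ is $j$-small. Choose a finite $T$-equivariant locally free resolution $\cK$ of the structure sheaf of the closure of $C^w$. Choose a weight $\eta$ with $\hgt(v\eta)>\hgt(w\eta)$ for all $v\neq w$. For an integer $r>0$, put
\[\cG=\cB\otimes\bigl(\cK\otimes\cL(r\eta)\bigr)^{(j)}.\]
Then
\begin{equation}\label{FibreG}
H^*(\cG(v))=H^*(\cB(v))\otimes H^*(\cK(v))^{(j)}\otimes(p^jr\,v\eta).
\end{equation}
This vanishes unless $v\geq w$. By \eqref{Range} there is a constant $R\geq 0$, independent of $j$, $\xi$ and $r$, with the following property. For $n\geq-i-1-\dim X$, every weight of $H^n(\cG(v))$ has height within $Rp^j$ of $p^jr\hgt(v\eta)$.

Put $K_0=R+R_0+1$, and fix $r>K+R+R_0$. Let $\chi=\theta_j+\phi+p^jr\,w\eta$. Since $\theta_j$ is a weight of $Z^w_j$, we have $|\hgt\theta_j|\leq R_0p^j$. Hence
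\begin{equation}\label{Window}
Rp^j<\hgt\chi-p^jr\hgt(w\eta)<(r-R)p^j.
\end{equation}

First use the cells $C^v$. By Lemma~\ref{Cells} and the upper bound in \eqref{Window}, $H^n_{C^v}(\cG)_\chi=0$ for all $v\neq w$ and $n\geq-i-1$. On $A_w$, the complex $\cG$ is quasi-isomorphic to the bar complex of $M_j$ tensored with $p^jr\,w\eta$, and this is supported on $C^w$. Therefore
\[\dim H^{-i}(X,\cG)_\chi=\dim H^{-i}_{C^w}(\cG)_\chi=s_i(j,\phi).\]

Now use the cells $C_v$. By Lemma~\ref{Cells},
\[s_i(j,\phi)\leq\sum_{v\geq w}\dim\bigl(H^{-i-c_v}(\cG(v))\otimes P_{C_v}^{(j)}\bigr)_\chi,\]
where $c_v$ is the codimension of $C_v$. The term $v=w$ vanishes by the lower bound in \eqref{Window}. For $v>w$, only weights of $P_{C_v}$ of height at least $r\hgt(w\eta-v\eta)$ can contribute. They span a finite-dimensional space which is independent of $j$, $\xi$ and $\phi$. The weight spaces of $H^{-i-c_v}(\cG(v))$ have bounded dimension, by \eqref{FibreG} and the inductive hypothesis. So the sum is bounded.
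\end{proof}

The next lemma allows us to decrease $j$.

\begin{lemma}\label{Descend}
If $0\leq k\leq j$, then
\[s_i(j,\phi)\leq s_i(k,\phi)+\sum_{l<i}\sum_{\gamma\in\mathbb Z^N}\dim\bigl(\Dist(U)^{\otimes(i-l+1)}\bigr)_\gamma\;s_l(k,\phi-p^k\gamma).\]
\end{lemma}

\begin{proof}
The group $U^w$ preserves $A_w$ and normalizes $U_k$. So $H_l(U_k,M)$ is a module for the ring $F[x^{p^k}]=F[U^w/U^w_k]$, with a compatible action of $U^w/U^w_k$. By the fundamental theorem of Hopf modules, multiplication is an isomorphism
\[F[U^w/U^w_k]\otimes H_l(U_k,M)^{U^w}\cong H_l(U_k,M).\]
Thus both the terms and the homology of the bar complex of $M$ are free over $F[x^{p^k}]$. Taking homology therefore commutes with reduction modulo $(x^{p^k})$ and modulo $(x^{p^j})$. It follows that
\begin{equation}\label{Free}
H_l(U_k,M_j)\cong F[U^w_j/U^w_k]\otimes H_l(U_k,M_k)
\end{equation}
as modules for $T$ and for $U^w_j/U^w_k$, where the latter group acts on the first factor only. That factor is free of rank one over $\Dist(U^w_j/U^w_k)$, on a generator of weight $\theta_j-\theta_k$.

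Consider the $T$-equivariant spectral sequence
\[E^2_{t,l}=H_t\bigl(U_j/U_k,H_l(U_k,M_j)\bigr)\Longrightarrow H_{t+l}(U_j,M_j).\]
The term $E^2_{0,i}$ is a quotient of the $U^w_j/U^w_k$-coinvariants of $H_i(U_k,M_j)$. By \eqref{Free}, it contributes at most $s_i(k,\phi)$ in weight $\theta_j+\phi$. For $l<i$, the term $E^2_{i-l,l}$ is a subquotient of $\Dist(U_j/U_k)^{\otimes(i-l)}\otimes H_l(U_k,M_j)$. As $T$-modules, both $\Dist(U_j/U_k)$ and $\Dist(U^w_j/U^w_k)$ embed in $\Dist(U)^{(k)}$. So \eqref{Free} gives the remaining terms.
\end{proof}

\begin{lemma}\label{AllWeights}
For each $i$ and $K$, the numbers $s_i(j,\phi)$ with $\hgt\phi\leq Kp^j$ are bounded.
\end{lemma}

\begin{proof}
We use induction on $i$. Let $K_0$ be as in Lemma~\ref{High}. If $\hgt\phi<K_0$, then the bar complex gives
\[s_i(j,\phi)\leq\dim\bigl(\Dist(U)^{\otimes i}\otimes F[x^{-1}]\otimes F[y]\bigr)_\phi,\]
which is bounded.

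Otherwise, choose $k\leq j$ maximal with $K_0p^k\leq\hgt\phi$. Then $\hgt\phi\leq K'p^k$, where $K'=\max(K,pK_0)$. Apply Lemma~\ref{Descend}. The term $s_i(k,\phi)$ is bounded by Lemma~\ref{High}. Only the finitely many weights $\gamma$ of the tensor powers of $\Dist(U)$ with $0\leq\hgt\gamma\leq K'$ contribute to the sum. For these, $s_l(k,\phi-p^k\gamma)$ is bounded by the inductive hypothesis, since $l<i$.
\end{proof}

We can now complete the induction on $w$. Assume, as we may, that $\xi$ is $j$-small. The Koszul complex on the $U_j$-invariant regular sequence $y^{p^j}$ resolves $Z^w_j$ by sums of shifts of $M_j$. Hence
\[\dim H_i(U_j,Z^w_j)_{\theta_j+\phi}\leq\sum_{I}s_{i-|I|}\Bigl(j,\ \phi-p^j\sum_{y\in I}\wt(y)\Bigr),\]
where $I$ runs over the subsets of the family $y$ of size at most $i$. By \eqref{Range}, the left side vanishes unless $\hgt\phi\leq(R_i+R_0)p^j$. In that range the right side is bounded by Lemma~\ref{AllWeights}. This proves Proposition~\ref{Fibres}.

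\subsection{Proof of Proposition~\ref{Classical}}
Put $V=\RInd_B^G\xi$. The space $\Ext^n_B(V,\chi)$ is dual to the $\chi$-weight space of the hyperhomology $\operatorname{Tor}_n^{\Dist(U)}(F,V)$. The total cohomology of $V$ is finite-dimensional, and $\Dist(U)$ agrees with $\Dist(U_j)$ in heights below $p^j$. So for all large $j$ this weight space is
\[H_n(U_j,V)_\chi=H^{-n}(X,\cB_j(\xi))_\chi.\]
Take $j$ so large that in addition $\xi$ is $j$-small and $|\hgt\chi|\leq p^j$. By Lemma~\ref{Cells},
\[\dim\Ext^n_B(V,\chi)\leq\sum_{v\in W}\dim\bigl(H_{n+c_v}(U_j,Z^v_j)\otimes P_{C_v}^{(j)}\bigr)_\chi,\]
where terms with $n+c_v<0$ are zero. By \eqref{Range}, only weights of $P_{C_v}$ of height at least $-1-R_{n+c_v}$ contribute, and these span a fixed finite-dimensional space. Proposition~\ref{Fibres} now bounds the sum independently of $\xi$ and $\chi$.

This proves Proposition~\ref{Classical}, and with it Theorem~\ref{Finite}. Since $\Ext^n_G(\Delta(\mu),\Delta(\la))\cong\Ext^n_B(\nabla(\la),\mu)$, it also gives the bound on higher extensions mentioned in the introduction.

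\end{document}
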